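\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}
\title{\bf Tight Bounds in the Degree--Diameter Problem\\ for Minor-Closed Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \defn{degree--diameter problem} asks for the maximum number of vertices in a graph with maximum degree $\Delta$ and diameter $k$. We study it for fixed $k$ and large $\Delta$ in minor-closed classes. For even $k$, we show that the maximum for graphs on any fixed surface, and even for $K_{3,t}$-minor-free graphs, is exactly the maximum for planar graphs. This answers the remaining case of a question of Miller and \v{S}ir\'a\v{n}. For $k=2r+1$, we show that the maximum on a surface of Euler genus $g$ is $(\lambda+o(1))\Delta^r$, where $\lambda=\sqrt{6g}+O(1)$ does not depend on $r$. These results prove a conjecture of Nevo, Pineda-Villavicencio and Wood [\emph{J. Combin. Theory Ser. B}, 2016]. Combined with a recent theorem on diameter $3$, they show that the planar maximum is $(\frac92+o(1))\Delta^r$ for every odd diameter. For $K_t$-minor-free graphs, we show that the maximum is $\Theta(t^{2/3}\Delta^r)$ if $k=2r$, and is $\Theta(t\sqrt{\log t}\,\Delta^r)$ if $k=2r+1$.
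\end{abstract}

\section{Introduction}
\label{Intro}

How many vertices can a graph\footnote{Graphs are finite and simple. A \defn{minor} of $G$ is a graph obtained from a subgraph of $G$ by edge contractions. A \defn{clique} is a set of pairwise adjacent vertices. Two vertex sets \defn{touch} if they intersect or some edge joins them. The \defn{ball} $B_j(v)$ is the set of vertices at distance at most $j$ from $v$. The line graph of $G$ is denoted by $L(G)$.} have, given its maximum degree and its diameter? This is the degree--diameter problem, a classical question in extremal graph theory and network design; see the survey \cite{MS}. For a graph class $\GG$, let $N(\GG,\Delta,k)$ be the maximum number of vertices in a graph in $\GG$ with maximum degree at most $\Delta$ and diameter at most $k$.

The basic estimate is the Moore bound. If the maximum degree is at most $\Delta$, then every ball of radius $j$ has size at most
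\[
M_j:=1+\Delta\sum_{i=0}^{j-1}(\Delta-1)^i .
\]
For fixed $j$, we have $M_j=(1+o(1))\Delta^j$. Here and throughout, $o(\cdot)$ refers to $\Delta\to\infty$ with the class and the diameter fixed, unless stated otherwise.

For the class $\PP$ of planar graphs, Fellows, Hell and Seyffarth \cite{FHS} showed that $N(\PP,\Delta,k)$ has order only $\Delta^{\lfloor k/2\rfloor}$. For even diameter the exact value is known. The case $r=1$ of the next theorem is due to Hell and Seyffarth \cite{HS}, and the general case to Tishchenko \cite{Tish}.

\begin{thm}[\cite{HS,Tish}]
\label{PlanarEven}
For every $r\geq1$ and all sufficiently large $\Delta$,
\[N(\PP,\Delta,2r)=\lfloor (3M_r-1)/2\rfloor .\]
\end{thm}

Odd diameter has been harder. For diameter $3$, the bounds in \cite{FHS} have leading terms $\frac92\Delta$ and $8\Delta$. This gap was closed thirty years later by Dailly, Darmon, Giocanti, Hilaire and Valicov \cite{DDGHV}.

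\begin{thm}[\cite{FHS,DDGHV}]
\label{PlanarThree}
$N(\PP,\Delta,3)=\frac92\Delta+O(1)$.
\end{thm}

To our knowledge, the leading coefficient has not been determined for any larger odd diameter.

Now let $\GG_\Sigma$ be the class of graphs embeddable in a surface $\Sigma$ of Euler genus\footnote{The sphere with $h$ handles and $c$ crosscaps has \defn{Euler genus} $g=2h+c$. We use two consequences of Euler's formula: every graph $G$ embeddable in this surface has at most $3|V(G)|+3g$ edges, and has no $K_{3,2g+3}$ minor.} $g$. Knor and \v{S}ir\'a\v{n} \cite{KS} proved that $N(\GG_\Sigma,\Delta,2)=N(\PP,\Delta,2)$ for large $\Delta$. Miller and \v{S}ir\'a\v{n} \cite{MS} asked whether the same holds for every diameter. Nevo, Pineda-Villavicencio and Wood \cite{NPW} showed that it fails for odd diameter, by constructing graphs of diameter $2r+1$ with $\Omega(\sqrt g\,\Delta^r)$ vertices. For large $\Delta$, they proved upper bounds of $O((g+1)\Delta^r)$ for diameter $2r$ and $O((g^{3/2}+1)\Delta^r)$ for diameter $2r+1$. They conjectured that the true coefficients are $O(1)$ and $O(\sqrt g+1)$ respectively.

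Thus the question of Miller and \v{S}ir\'a\v{n} remained open for even diameter at least $4$, and the dependence on $g$ was unknown for both parities. This paper resolves both problems. Our first result, proved in Section~\ref{Even}, needs only an excluded $K_{3,t}$ minor.

\begin{thm}
\label{MainEven}
For all $r,t\geq1$ and all sufficiently large $\Delta$, every $K_{3,t}$-minor-free graph with maximum degree at most $\Delta$ and diameter at most $2r$ has at most $\lfloor(3M_r-1)/2\rfloor$ vertices.
\end{thm}

Theorems~\ref{PlanarEven} and \ref{MainEven} give a positive answer to the question of Miller and \v{S}ir\'a\v{n} for even diameter.

\begin{cor}
\label{SurfaceEven}
For every surface $\Sigma$, every $r\geq1$ and all sufficiently large $\Delta$,
\[N(\GG_\Sigma,\Delta,2r)=N(\PP,\Delta,2r).\]
\end{cor}

Our second result, proved in Sections~\ref{Odd} and \ref{Lower}, says that all odd diameters share one leading coefficient, and determines it up to an additive constant.

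\begin{thm}
\label{MainOdd}
For every surface $\Sigma$ of Euler genus $g$ there is a number $\lambda(\Sigma)$, with $\sqrt{6g}+2\leq\lambda(\Sigma)\leq\sqrt{6g}+14$, such that for every $r\geq1$,
\[N(\GG_\Sigma,\Delta,2r+1)=(\lambda(\Sigma)+o(1))\,\Delta^r .\]
\end{thm}

Corollary~\ref{SurfaceEven} and Theorem~\ref{MainOdd} prove the conjecture of Nevo et al. Comparing the case $r=1$ of Theorem~\ref{MainOdd} with Theorem~\ref{PlanarThree} shows that $\lambda=\frac92$ for the sphere. This is our only use of Theorem~\ref{PlanarThree}.

\begin{cor}
\label{PlanarOdd}
For every $r\geq1$, \ $N(\PP,\Delta,2r+1)=(\frac92+o(1))\Delta^r$.
\end{cor}

Finally, consider the class $\KK_t$ of $K_t$-minor-free graphs. Pineda-Villavicencio and Wood \cite{PW} proved that $N(\KK_t,\Delta,k)$ has order $\Delta^{\lfloor k/2\rfloor}$, with a coefficient depending on $t$ and $k$. For even $k$, the dependence on $k$ can be removed using the ball-covering theorem of Bousquet et al.~\cite{BCEJLMP}, which extends the planar result of Chepoi, Estellon and Vax\`es \cite{CEV}. We determine the dependence on $t$ in Sections~\ref{Clique} and \ref{Lower}.

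\begin{thm}
\label{MainClique}
There are absolute constants $c,C>0$ such that for all $t\geq3$, all $r\geq1$ and all sufficiently large $\Delta$,
\begin{align*}
c\,t^{2/3}\Delta^r&\leq N(\KK_t,\Delta,2r)\leq C\,t^{2/3}\Delta^r,\\
c\,t\sqrt{\log t}\,\Delta^r&\leq N(\KK_t,\Delta,2r+1)\leq C\,t\sqrt{\log t}\,\Delta^r .
\end{align*}
\end{thm}

For graphs of treewidth $t$, the corresponding coefficients are $\Theta(\sqrt t)$ and $\Theta(t)$ \cite{PW}. So excluding a clique minor allows larger graphs for both parities.

Our method comes from the proof by Hendrey and Wood \cite{HW} of polynomial bounds in the Apex Minor Theorem. They choose the branch sets of a minor at random, so that any given vertex is unlikely to be used. A short path is then likely to miss the other branch sets, and can be added to the minor. For $K_{3,t}$ minors, they remove the remaining collisions with Tur\'an's Theorem. In their setting, a large grid provides room for the random choice. Here the room comes from the Moore bound, which says that a random vertex is unlikely to lie in any given ball. We therefore grow branch sets around random vertices, and join them by the short paths that the diameter provides.

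\section{Simple Upper Bound}
\label{Simple}

This section gives an upper bound that holds for every $\Delta$. Say a graph $G$ is \defn{$d$-sparse}, where $d\geq1$, if $|E(H)|\leq d|V(H)|$ for every minor $H$ of $G$. Kostochka \cite{Kos} and Thomason \cite{Tho} proved that $K_t$-minor-free graphs are $O(t\sqrt{\log t})$-sparse. Graphs of Euler genus at most $g$ are $(3+\sqrt{3g/2})$-sparse, since an $m$-vertex minor has at most $\min\{m^2/2,\,3m+3g\}$ edges.

A pair $\{u,v\}$ of distinct vertices is \defn{$(j,s)$-thin} if there are vertices $a\in B_j(u)$ and $b\in B_j(v)$, equal or adjacent, with $|B_j(a)|\leq s$ and $|B_j(b)|\leq s$. The following lemma is a sampling argument in the style of Clarkson and Shor \cite{CS}. Minors are built from balls in a similar way in \cite{CEV,BCEJLMP}.

\begin{lem}
\label{Thin}
For every integer $j\geq0$ and real $s\geq0$, a connected $d$-sparse graph $G$ with $n$ vertices has at most $8dsn$ pairs that are $(j,s)$-thin.
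\end{lem}

\begin{proof}
We may assume $s\geq1$. Put each vertex in a set $U$ independently with probability $p:=1/(4s)$. If $U\neq\emptyset$, assign each vertex of $G$ to a nearest vertex of $U$, breaking ties by a fixed linear order. The vertices assigned to $u$ form the \defn{cell} of $u$. If $x$ is in this cell, then so is every shortest $xu$-path. Hence cells are connected, and at most $d|U|$ pairs of cells are adjacent.

Consider a thin pair $\{u,v\}$, with $a$ and $b$ as in the definition. With probability at least $p^2(1-2sp)=p^2/2$, the set $U$ contains $u$ and $v$ but no other vertex of $B_j(a)\cup B_j(b)$. Suppose this happens. Let $x$ lie on a shortest $ua$-path, and let $x$ be assigned to $w$. Then $\dist(w,x)\leq\dist(u,x)$, so $w\in B_j(a)$, and thus $w\in\{u,v\}$. The same holds along a shortest $vb$-path. So some $uv$-walk stays within the cells of $u$ and $v$, and these cells are adjacent.

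If there are $m$ thin pairs, then taking expectations gives $mp^2/2\leq dpn$. That is, $m\leq 8dsn$.
\end{proof}

If the maximum degree is at most $\Delta$, then every pair at distance at most $2j+1$ is $(j,M_j)$-thin. This gives:

\begin{cor}
\label{Close}
A connected $d$-sparse graph with $n$ vertices and maximum degree at most $\Delta$ has at most $8dM_jn$ pairs of distinct vertices at distance at most $2j+1$. In particular, if its diameter is at most $2r+1$, then $n\leq16dM_r+1$.
\end{cor}

Corollary~\ref{Close} proves the upper bound for odd diameter in Theorem~\ref{MainClique}. It also shows that $N(\GG_\Sigma,\Delta,2r+1)\leq(49+20\sqrt g)M_r$ for all $\Delta$ and $r$.

\section{Connectors}
\label{Conn}

From here until Section~\ref{Lower}, fix $r\geq1$, let $G$ be a graph with $n$ vertices and maximum degree at most $\Delta$, and write $B(v):=B_r(v)$. Since $M_r\geq(\Delta-1)M_{r-1}$,
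\begin{equation}
\label{Small}
\text{if } n\geq M_r \text{ then } M_{r-1}=o(n).
\end{equation}

For a non-empty set $A\subseteq V(G)$, an \defn{$A$-connector} is a connected subgraph of $G-A$ that contains a neighbour of each vertex of $A$. Any $q$ pairwise disjoint $A$-connectors give a $K_{|A|,q}$ minor. For real $s\geq0$, a vertex $x$ is \defn{$s$-linked} to a vertex $a$ if $x\in B(a)$, or $x\in B(b)$ for some neighbour $b$ of $a$ with $|B(b)|\leq s$. So $x$ is $0$-linked to $a$ exactly when $x\in B(a)$.

\begin{lem}
\label{Connectors}
Let $\emptyset\neq A\subseteq Y\subseteq V(G)$ and $q\geq1$. Suppose that more than
\[\big(|Y|+q(r+1)|A|\big)\max\{s,M_{r-1}\}\]
vertices are $s$-linked to every vertex of $A$. Then $G-Y$ contains $q$ pairwise disjoint $A$-connectors. Each has at most $(r+1)|A|$ vertices, one of which is at distance at least $r$ from $Y$.
\end{lem}

\begin{proof}
We choose the connectors one at a time. Let $Y'$ consist of $Y$ and the vertices of the connectors chosen so far. For each $y\in Y'$, forbid the vertices of $B(y)$ if $|B(y)|\leq s$, and forbid the vertices of $B_{r-1}(y)$ otherwise. By assumption, some unforbidden vertex $x$ is $s$-linked to every vertex of $A$. Note that $B_{r-1}(x)\cap Y'=\emptyset$.

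Consider $a\in A$. If $x\in B(a)$, take a shortest $xa$-path and delete $a$. What remains lies in $B_{r-1}(x)$. Otherwise, take a shortest path from $x$ to a neighbour $b$ of $a$ with $x\in B(b)$ and $|B(b)|\leq s$. Then $b\notin Y'$ since $x$ is unforbidden, and the rest of the path lies in $B_{r-1}(x)$. The union of these paths over all $a\in A$ is the next connector.
\end{proof}

It follows that few balls can contain a positive fraction of the vertices.

\begin{lem}
\label{FewHeavy}
Fix integers $j,t\geq1$ and a real $\eps>0$, and let $\Delta$ be sufficiently large. If $G$ is $K_{j,t}$-minor-free and $n\geq M_r$, then at most $j/\eps$ vertices $a$ satisfy $|B(a)|>\eps n$.
\end{lem}

\begin{proof}
Otherwise, take $\lfloor j/\eps\rfloor+1$ such vertices. The sizes of their balls sum to more than $jn$. By Lemma~\ref{Connectors} with $s=0$, and by \eqref{Small}, any $j$ of these balls have $o(n)$ common vertices. So all but $o(n)$ vertices are in at most $j-1$ of the balls, and the sum of the sizes is at most $(j-1)n+o(n)$. This is a contradiction.
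\end{proof}

\section{\boldmath $K_{3,t}$-Minor-Free Graphs}
\label{Even}

This section proves Theorem~\ref{MainEven}. The exact bound comes from the next lemma, whose conclusion has no exceptional vertices. Its use of Tur\'an's Theorem follows the $K_{3,t}$ argument in \cite{HW}.

\begin{lem}
\label{Cover}
Let $G$ be $K_{3,t}$-minor-free with diameter at most $2r$. If distinct vertices $a$ and $b$ satisfy $|B(a)\cap B(b)|>(3+8r(r+1)t)M_{r-1}$, then $B(a)\cup B(b)=V(G)$.
\end{lem}

\begin{proof}
Suppose that some vertex $z$ is in neither ball. Apply Lemma~\ref{Connectors} with $A=\{a,b\}$, $Y=\{a,b,z\}$, $s=0$ and $q=4rt$. We obtain disjoint $A$-connectors $Z_1,\dots,Z_q$ avoiding $z$, and vertices $x_i\in V(Z_i)$ at distance at least $r$ from both $a$ and $b$.

A $zx_i$-path through $a$ or $b$ has length at least $(r+1)+r$. So a shortest $zx_i$-path avoids $a$ and $b$. Follow this path from $z$, stop just before its first vertex in $Z_i$, and call the result $P_i$. Then $P_i$ has at most $2r-1$ vertices besides $z$, and so meets at most $2r-1$ of the connectors.

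Join $i$ and $j$ if $P_i$ meets $Z_j$ or $P_j$ meets $Z_i$. This graph on $\{1,\dots,q\}$ has average degree at most $4r-2$. By Tur\'an's Theorem it has an independent set $I$ of size $t$. The subgraph $P:=\bigcup_{i\in I}P_i$ is connected and avoids $a$ and $b$. For each $i\in I$, it is disjoint from $Z_i$ and adjacent to $Z_i$. Thus $a$, $b$, $P$ and $(Z_i:i\in I)$ form a $K_{3,t}$ minor, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainEven}]
Let $G$ be $K_{3,t}$-minor-free with diameter at most $2r$, and suppose that $2n\geq3M_r$. Then every ball $B(a)$ misses at least $n/3$ vertices. Choose $d$, depending only on $t$, such that $G$ is $d$-sparse. Let
\[\eps:=1/(400d),\qquad X:=\{a\in V(G):|B(a)|>\eps n\},\qquad \delta:=\eps^2/54 .\]
By Lemma~\ref{FewHeavy}, $|X|\leq3/\eps$. Call a pair $\{a,b\}$ of distinct vertices \defn{rich} if $|B(a)\cap B(b)|\geq\delta n$. By Lemma~\ref{Cover} and \eqref{Small}, $B(a)\cup B(b)=V(G)$ for every rich pair $\{a,b\}$.

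We first show that for every vertex $c$, some rich pair avoids $c$. Let $S_v:=B(v)\cap X$. Any two balls $B(u)$ and $B(v)$ intersect. So if $u\neq v$ and $S_u\cap S_v=\emptyset$, then $\{u,v\}$ is $(r,\eps n)$-thin. By Lemma~\ref{Thin}, the number of ordered pairs $(u,v)$ with $S_u\cap S_v=\emptyset$ is at most $16d\eps n^2+n\leq n^2/18$. If $|S_v|\leq1$, then $S_u\cap S_v=\emptyset$ for at least $n/3$ vertices $u$. Hence at most $n/6$ vertices $v$ have $|S_v|\leq1$. So at least $n/6$ vertices $v$ outside $B(c)$ have $|S_v|\geq2$, and none of these sets $S_v$ contains $c$. Some pair is contained in at least $n/(6|X|^2)\geq\delta n$ of them, as required.

Next, any two rich pairs intersect. Indeed, suppose that $\{a,b\}$ and $\{a',b'\}$ are rich and disjoint. Since $B(a')\cup B(b')=V(G)$, we may assume that $|B(a)\cap B(b)\cap B(a')|\geq\delta n/2$. Then Lemma~\ref{Connectors} gives a $K_{3,t}$ minor.

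An intersecting family of pairs with no common element is a triangle. So there are vertices $a,b,c$, any two of which form a rich pair. Let $f(v)$ be the number of the balls $B(a),B(b),B(c)$ that contain $v$. Any two of these balls cover $V(G)$, so $f(v)\geq2$ for every vertex $v$. Moreover, $f(a)+f(b)+f(c)$ is odd: it equals $3$ plus twice the number of pairs in $\{a,b,c\}$ at distance at most $r$. Hence this sum is at least $7$, and
\[2n+1\leq\sum_{v\in V(G)} f(v)\leq3M_r .\]
This contradicts our assumption. Therefore $2n\leq3M_r-1$.
\end{proof}

\section{Odd Diameter on Surfaces}
\label{Odd}

This section defines $\lambda(\Sigma)$ and proves the upper bound in Theorem~\ref{MainOdd}. A \defn{touching system} in a graph $F$ is a family $\Sy$ of pairwise touching cliques, with weights $w(S)\geq0$, such that the cliques containing any one vertex have total weight at most $1$. Its \defn{value} is $\sum_{S\in\Sy}w(S)$. Let $\lambda(\Sigma)$ be the supremum of the values of touching systems in graphs $F\in\GG_\Sigma$ in which every clique has size $2$. Such systems are fractional matchings. The link between planar graphs of diameter $3$ and fractional matchings is due to Dailly et al.~\cite{DDGHV}.

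For example, take two opposite faces of the octahedron. Add a pendant edge of weight $1$ at each vertex of the first face, and give weight $\frac12$ to each edge of the second. This is a planar touching system of value $\frac92$.

\begin{lem}
\label{Lambda}
If $\Sigma$ has Euler genus $g$, then $\sqrt{6g}+2\leq\lambda(\Sigma)\leq\sqrt{6g}+14$.
\end{lem}

\begin{proof}
By the Map Colour Theorem \cite{Ringel}, $K_p$ embeds in $\Sigma$ for $p=\lfloor(7+\sqrt{1+24g})/2\rfloor$, except that $p=6$ for the Klein bottle. In all cases $p\geq\sqrt{6g}+2$. Adding a pendant edge of weight $1$ at each vertex gives a touching system of value $p$.

Conversely, consider a touching system of edges in $F\in\GG_\Sigma$ with value $W$. Let $c_a\leq1$ be the total weight at a vertex $a$, so $\sum_ac_a=2W$. Since any two edges of the system touch,
\[W^2\leq\sum_{a\in V(F)}c_a^2+2\sum_{ab\in E(F)}c_ac_b\leq2W+2\sum_{ab\in E(F)}\min\{c_a,c_b\}.\]
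Let $F_x$ be the subgraph induced by $\{a:c_a>x\}$. The last sum equals
\[\int_0^1|E(F_x)|\,dx\leq\int_0^1\big(3|V(F_x)|+3g\big)\,dx=6W+3g .\]
Thus $W^2\leq14W+6g$, which implies $W\leq\sqrt{6g}+14$.
\end{proof}

The next lemma extracts a touching system from a random sample of vertices.

\begin{lem}
\label{Extract}
Fix a surface $\Sigma$ and a real $\eta\in(0,1)$, and let $\Delta$ be sufficiently large. Suppose that $G\in\GG_\Sigma$ has diameter at most $2r+1$, and that $\rho:=M_r/n\leq1$. Then
\[\lambda(\Sigma)\geq\frac{1-\eta}{\rho+2\eta}.\]
\end{lem}

\begin{proof}
Choose $d$ and $t$, depending only on $\Sigma$, such that $G$ is $d$-sparse and $K_{3,t}$-minor-free. Fix an integer $m\geq2/\eta$ with $m^2e^{-2\eta^2(m-2)}\leq\frac1{10}$.

For each pair $\{u,v\}$ with $\dist(u,v)\geq2r$, fix a shortest $uv$-path. Let $c(u,v)$ and $c(v,u)$ be its vertices at distance $r$ from $u$ and from $v$ respectively. These vertices are equal if $\dist(u,v)=2r$, and are adjacent otherwise. If $\dist(u,v)<2r$, put $c(u,v):=u$.

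We first find a range of ball sizes that rarely occurs. Define
\[\eps_1:=\frac1{100dm^3}\qquad\text{and}\qquad \eps_{h+1}:=\frac{\eps_h^3}{1000m(1+t(r+1))}\quad\text{for }h\geq1.\]
For some $h\leq10m^2$, independent uniformly random vertices $u$ and $v$ satisfy
\begin{equation}
\label{Gap}
\mathbb{P}\big(\eps_{h+1}n<|B(c(u,v))|\leq\eps_hn\big)\leq\frac1{10m^2},
\end{equation}
because these events are disjoint for distinct $h$. Let $\eps:=\eps_h$ and $s:=\eps_{h+1}n$. A vertex $a$ is \defn{heavy} if $|B(a)|>\eps n$, and is \defn{light} if $|B(a)|\leq s$. There are boundedly many possibilities for $h$. So for large $\Delta$, we have $M_{r-1}\leq s$ by \eqref{Small}, and there are at most $3/\eps$ heavy vertices by Lemma~\ref{FewHeavy}.

Choose vertices $u_1,\dots,u_m$ independently and uniformly at random, and let $c_{ij}:=c(u_i,u_j)$. We claim that with positive probability, the following hold for all distinct $i$ and $j$:
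\begin{enumerate}[(a)]
\item $\dist(u_i,u_j)\geq2r$;
\item $c_{ij}$ is heavy or light;
\item $c_{ij}$ and $c_{ji}$ are not both light;
\item if $c_{ij}$ is light, then $u_\ell\notin B(c_{ij})$ for all $\ell\notin\{i,j\}$;
\item $u_i$ is $s$-linked to at most two heavy vertices;
\item $u_\ell\in B(c_{ij})$ for at most $(\rho+2\eta)m$ indices $\ell$.
\end{enumerate}
By Corollary~\ref{Close} applied to distance $2(r-1)+1$, and by \eqref{Small}, (a) fails with probability $o(1)$. By \eqref{Gap}, (b) fails with probability at most $\frac1{10}$. If (a) holds and (c) fails, then some pair $\{u_i,u_j\}$ is $(r,s)$-thin. By Lemma~\ref{Thin}, this has probability at most $\binom m2\cdot16d\eps_1\leq\frac1{10}$. Since $u_\ell$ is independent of $c_{ij}$ for $\ell\notin\{i,j\}$, (d) fails with probability at most $m^3\eps_1\leq\frac1{10}$.

By Lemma~\ref{Connectors}, at most $3(1+t(r+1))s$ vertices are $s$-linked to each of three given vertices. So (e) fails with probability at most
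\[m\,(3/\eps)^3\cdot3(1+t(r+1))\,\eps_{h+1}\leq\tfrac1{10}.\]
For (f), condition on $u_i$ and $u_j$. Each other $u_\ell$ lies in $B(c_{ij})$ independently with probability at most $\rho$. By Hoeffding's inequality, more than $(\rho+\eta)(m-2)$ of them do so with probability at most $e^{-2\eta^2(m-2)}$. Since $2\leq\eta m$, (f) fails with probability at most $\frac1{10}$. This proves the claim. Fix an outcome satisfying (a)--(f).

Let $Y$ be the set of heavy vertices among the $c_{ij}$. For each $i$, take a shortest $u_ic_{ij}$-path for every $j\neq i$, deleting the end $c_{ij}$ if it is heavy. Let $Z_i$ be the union of these paths. Then $Z_i$ is connected and lies in $B(u_i)$. By (b), each vertex of $Z_i$ is in $B_{r-1}(u_i)$ or is a light vertex $c_{ij}$.

We check that $Y,Z_1,\dots,Z_m$ are pairwise disjoint. By (a), $B_{r-1}(u_i)\cap B(u_\ell)=\emptyset$ for $\ell\neq i$. Also $\dist(u_i,c_{ij})=r$. So $B_{r-1}(u_i)$ contains no vertex of $Y$, and $Z_i$ avoids $Y$. If $Z_i$ meets $Z_\ell$ for some $\ell\neq i$, then some light vertex $c_{ij}$ lies in $B(u_\ell)$. By (d), $\ell=j$. Then $\dist(u_i,u_j)=2r$ and $c_{ij}=c_{ji}$, contrary to (c).

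Now define
\[P_i:=\{c_{ij}:j\neq i,\ c_{ij}\text{ is heavy}\}\qquad\text{and}\qquad Q_i:=\{c_{ji}:j\neq i,\ c_{ij}\text{ is light}\}.\]
By (b) and (c), both sets are contained in $Y$. Each vertex of $P_i\cup Q_i$ has a neighbour in $Z_i$, and $u_i$ is $s$-linked to it. So $|P_i\cup Q_i|\leq2$ by (e). By (b) and (c), at most one index $i$ has $P_i=\emptyset$. Discard this index if it exists.

Contract each remaining $Z_i$ to a vertex $z_i$. If $|P_i|=1$, let $S_i:=P_i\cup\{z_i\}$. If $|P_i|=2$, contract $z_i$ into a vertex of $P_i$, and let $S_i:=P_i$. We obtain a minor $F$ of $G$ in which each $S_i$ is an edge.

Any two of these edges $S_i$ and $S_j$ touch. If $c_{ij}$ and $c_{ji}$ are both heavy, then they lie in $S_i$ and $S_j$ respectively, and are equal or adjacent. Otherwise, say $c_{ij}$ is light, so $c_{ji}\in Q_i\cap P_j$. If $c_{ji}\in P_i$, then $S_i$ and $S_j$ intersect. If not, then $|P_i|=1$, and $z_i\in S_i$ is adjacent to $c_{ji}\in S_j$.

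Give each $S_i$ weight $1/((\rho+2\eta)m)\leq1$, adding the weights of repeated edges. Each $z_i$ lies only in $S_i$. A vertex $y\in Y$ lies in $S_i$ only if $u_i\in B(y)$. So by (f), we have a touching system in $F\in\GG_\Sigma$. Its value is at least $(m-1)/((\rho+2\eta)m)\geq(1-\eta)/(\rho+2\eta)$.
\end{proof}

Lemma~\ref{Extract} says that $n<M_r$ or $M_r/n\geq(1-\eta)/\lambda(\Sigma)-2\eta$. Since $\eta$ is arbitrary and $1\leq\lambda(\Sigma)<\infty$, we conclude that $N(\GG_\Sigma,\Delta,2r+1)\leq(\lambda(\Sigma)+o(1))\Delta^r$.

\section{\boldmath $K_t$-Minor-Free Graphs}
\label{Clique}

This section proves the upper bound for even diameter in Theorem~\ref{MainClique}. The exponent $\frac23$ comes from line graphs.

\begin{lem}
\label{Line}
If $m$ is sufficiently large, and $\Gamma$ is a graph with $m$ vertices and at least $0.99\binom m2$ edges, then $L(\Gamma)$ has a complete minor of order $\Omega(m^{3/2})$.
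\end{lem}

\begin{proof}
At most $m/10$ vertices have more than $m/10$ non-neighbours. Arrange $q^2$ of the other vertices in a $q\times q$ array, where $q:=\lfloor\sqrt{0.9m}\rfloor$. Any two vertices of the array have at least $0.8m-2$ common neighbours. Let $C_i$ be the union of row $i$ and column $i$, listed in any order. The sets $C_1,\dots,C_q$ pairwise intersect, and each vertex is in at most two of them.

Let $y:=\lfloor m/100\rfloor$. For each $i$, we join each two consecutive vertices of $C_i$ by $y$ paths of length $2$, with all these paths pairwise edge-disjoint. At most $2my$ paths are needed, and each vertex is an end of at most $4y$ of them. Choose the paths one at a time, using no vertex as a middle vertex more than $8y$ times. At any stage, at most $m/4$ vertices have reached this limit, and each vertex is incident to at most $20y\leq m/5$ used edges. So at most $m/4+2m/5<0.8m-2$ middle vertices are unavailable for the next path, and the process succeeds.

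For each $i$, these paths form $y$ connected subgraphs containing $C_i$. The resulting $qy$ subgraphs are pairwise edge-disjoint, and any two share a vertex. Their edge sets are the branch sets of a $K_{qy}$ minor in $L(\Gamma)$.
\end{proof}

\begin{prop}
\label{CliqueEven}
There is an absolute constant $C$ such that for all $t\geq3$ and all sufficiently large $\Delta$, if $G$ is $K_t$-minor-free with diameter at most $2r$, then $n\leq Ct^{2/3}M_r$.
\end{prop}

\begin{proof}
Let $m:=\lfloor n/(400M_r)\rfloor$. We may assume that $m$ is large enough for Lemma~\ref{Line}. Choose $d$, depending only on $t$, such that $G$ is $d$-sparse. Let
\[\eps:=1/(6400d),\qquad X:=\{a\in V(G):|B(a)|>\eps n\},\qquad \delta:=\eps^2/(800t^2).\]
Since $G$ is $K_{t,t}$-minor-free, Lemma~\ref{FewHeavy} gives $|X|\leq t/\eps$.

Let $F$ be the graph on $X$ in which distinct $a$ and $b$ are adjacent if $|B(a)\cap B(b)|\geq\delta n$. For each edge $ab$ of $F$ in turn, Lemma~\ref{Connectors} and \eqref{Small} provide an $\{a,b\}$-connector of bounded size that avoids $X$ and the earlier connectors. Hence $F$ is a minor of $G$. The set $S_v:=B(v)\cap X$ is a clique of $F$ for all but at most $|X|^2\delta n\leq n/800$ vertices $v$.

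For all vertices $u$ and $v$, fix a vertex $c(u,v)=c(v,u)\in B(u)\cap B(v)$. Choose $u_1,\dots,u_m$ independently and uniformly at random, and let $c_{ij}:=c(u_i,u_j)$. Let $\Gamma$ be the graph on $\{1,\dots,m\}$ in which $ij$ is an edge if:
\begin{enumerate}[(a)]
\item $c_{ij}\in X$;
\item $S_{u_i}$ and $S_{u_j}$ are cliques of $F$; and
\item $u_\ell\notin B(c_{ij})$ for all $\ell\notin\{i,j\}$.
\end{enumerate}
By Lemma~\ref{Thin}, (a) fails with probability at most $16d\eps+\frac1n=\frac1{400}+\frac1n$. Each of (b) and (c) fails with probability at most $\frac1{400}$. So for some outcome, $\Gamma$ has at least $0.99\binom m2$ edges.

By (c), the vertices $c_{ij}$ with $ij\in E(\Gamma)$ are distinct. If $ij$ and $i\ell$ are edges of $\Gamma$, then $c_{ij}$ and $c_{i\ell}$ both lie in the clique $S_{u_i}$. So $L(\Gamma)$ is isomorphic to a subgraph of $F$. By Lemma~\ref{Line}, $t=\Omega(m^{3/2})$, and the result follows.
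\end{proof}

\section{Lower Bounds}
\label{Lower}

All our lower bounds come from touching systems, through the following construction. For cliques of size $2$, it uses the familiar device of joining two trees at their leaves.

\begin{lem}
\label{Pods}
Fix $r\geq1$, and a touching system $\Sy$ of value $W$ in a graph $F$, with every clique of size at least $2$. For large $\Delta$, there is a graph $G$ with maximum degree at most $\Delta$, diameter at most $2r+1$, and at least $(W-o(1))\Delta^r$ vertices, such that:
\begin{enumerate}[(a)]
\item if the cliques in $\Sy$ pairwise intersect, then $G$ has diameter at most $2r$;
\item if every clique in $\Sy$ has size $2$ and $F\in\GG_\Sigma$, then $G\in\GG_\Sigma$;
\item if every clique in $\Sy$ has size less than $t/2$ and $F\in\KK_t$, then $G\in\KK_t$.
\end{enumerate}
\end{lem}

\begin{proof}
Delete the vertices of $F$ that are in no member of $\Sy$. Let $T$ be the rooted tree in which every leaf has depth $r-1$ and every other vertex has $\Delta-1$ children. (For $r=1$, the root is the only leaf.) A \defn{pod} on $S\in\Sy$ is built as follows. For each $a\in S$, take a copy of $T$ and join its root to $a$. Then identify the $|S|$ copies of each leaf.

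Obtain $G$ from $F$ by adding $\lfloor w(S)(\Delta-|V(F)|)\rfloor$ pods on each $S\in\Sy$. The maximum degree is at most $\Delta$. Each pod has $(\Delta-1)^{r-1}$ leaves, which gives the bound on $|V(G)|$.

In a pod on $S$, each leaf is within distance $r$ of every vertex of $S$. Every other vertex of the pod, and every vertex of $S$, is within distance $r-1$ of some vertex of $S$. Since $S$ is a clique, it too is within distance $r$ of every vertex of $S$. This proves both bounds on the diameter.

If $S=\{a,b\}$, then the two trees of a pod can be drawn as mirror images in a disc alongside the edge $ab$. This proves (b).

A pod together with $S$ has a tree-decomposition with bags of size at most $2|S|$. One bag consists of $S$ and the copies of the root, and for each edge of $T$ there is a bag consisting of the copies of its two ends. So this graph has no $K_t$ minor if $2|S|<t$. Gluing $K_t$-minor-free graphs along a clique creates no $K_t$ minor. This proves (c).
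\end{proof}

Lemma~\ref{Pods}(b) shows that $N(\GG_\Sigma,\Delta,2r+1)\geq(\lambda(\Sigma)-o(1))\Delta^r$. With Section~\ref{Odd}, this completes the proof of Theorem~\ref{MainOdd}.

For the lower bounds in Theorem~\ref{MainClique} we may assume that $t$ is large, since there is a tree of diameter $2r$ with $M_r$ vertices. In $L(K_p)$, a \defn{star} is the clique formed by the $p-1$ edges at a vertex of $K_p$. Any two stars share exactly one vertex, and each vertex is in exactly two stars.

For even diameter, let $F:=L(K_p)$ with $p:=\lfloor t^{2/3}/2\rfloor$, and give each star weight $\frac12$. Since $|E(F)|<p^3/2<\binom t2$, the graph $F$ has no $K_t$ minor. Lemma~\ref{Pods} now gives $N(\KK_t,\Delta,2r)\geq(p/2-o(1))\Delta^r$.

For odd diameter we use a random construction. The counting follows the standard argument of Bollob\'as, Catlin and Erd\H{o}s \cite{BCE} for complete minors in random graphs. The extra difficulty is that the stars must pairwise touch with certainty.

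\begin{lem}
\label{Random}
Let $p$ be sufficiently large, and let $\omega:=\lfloor\frac18\sqrt{\ln p}\rfloor$. Then some $K_{4p}$-minor-free graph has a touching system of value $p\omega/2$ whose cliques have size $\omega-1$.
\end{lem}

\begin{proof}
Start with $p$ disjoint copies of $L(K_\omega)$, called \defn{blocks}. Each has $b:=\binom\omega2$ vertices. For each ordered pair $(Q,Q')$ of distinct blocks, form a set $R(Q,Q')$ by picking a uniformly random vertex from each star of $Q$. All choices are independent. Add all edges between $R(Q,Q')$ and $R(Q',Q)$, and call the resulting graph $F$. The $p\omega$ stars pairwise touch, so weights $\frac12$ give the required system.

It remains to exclude a $K_{4p}$ minor. Fix a family $\mathcal D$ of $4p$ pairwise disjoint non-empty vertex sets. We bound the probability that its members are pairwise adjacent in $F$. For a block $Q$ and a set $D\in\mathcal D$, let $x_i$ be the fraction of the $i$-th star of $Q$ that lies in $D$. Define
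\[y_Q(D):=\sum_{i=1}^\omega x_i\qquad\text{and}\qquad \ell_Q(D):=-\sum_{i=1}^\omega\ln(1-x_i)\in[0,\infty].\]
Then $\sum_{D\in\mathcal D}y_Q(D)\leq\omega$, and $R(Q,Q')$ misses $D$ with probability $e^{-\ell_Q(D)}$. Let $\phi(\ell):=\min\{\ell,\sqrt\ell\}$.

We claim that for each block $Q$, after omitting at most one member of $\mathcal D$,
\begin{equation}
\label{Phi}
\sum_D\phi(\ell_Q(D))\leq4\omega .
\end{equation}
We use the inequality $-\ln(1-x)\leq x/\sqrt{1-x}$ for $0\leq x<1$. A set $D$ with every $x_i\leq\frac12$ has $\ell_Q(D)\leq\sqrt2\,y_Q(D)$, so such sets contribute at most $2\omega$.

There are at most $\omega$ other sets. List them as $D_1,D_2,\dots$ so that $\delta_1\leq\delta_2\leq\cdots$, where $\delta_k$ is the value of $\min_i(1-x_i)$ for $D_k$. For each set, fix a star attaining this minimum. These stars are distinct, since each has more than half of its vertices in the corresponding set. Any two of the first $k$ stars share a vertex, which is missing from at least one of the two corresponding sets. So $\binom k2\leq k\delta_k\omega$, that is, $\delta_k\geq(k-1)/(2\omega)$. Omit $D_1$. By the Cauchy--Schwarz inequality,
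\[\sum_{k\geq2}\sqrt{\ell_Q(D_k)}\leq\sum_{k\geq2}\frac{\sqrt{y_Q(D_k)}}{\delta_k^{1/4}}\leq\Bigg(\omega\sum_{k=2}^\omega\sqrt{\frac{2\omega}{k-1}}\Bigg)^{1/2}\leq2\omega .\]
This proves \eqref{Phi}.

Discard the at most $p$ sets that were omitted for some block. For each remaining set, let $\Phi(D):=\sum_Q\phi(\ell_Q(D))$. By \eqref{Phi}, at most $p$ of them have $\Phi(D)>4\omega$. At most $p$ have more than $b$ vertices. Discard these as well, leaving at least $p$ sets. Each of them meets at most $b$ blocks, and each block meets at most $b$ of them. So we can greedily select at least $p/b^2$ sets, no two of which meet a common block. This selection depends only on $\mathcal D$.

Let $D$ and $D'$ be distinct selected sets, meeting blocks $Q$ and $Q'$ respectively. Write $\ell:=\ell_Q(D)$ and $\ell':=\ell_{Q'}(D')$, and let $z:=(1-e^{-\ell})(1-e^{-\ell'})$. There is no edge between $D\cap V(Q)$ and $D'\cap V(Q')$ with probability $1-z$. We claim that
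\[1-z\geq e^{-2\phi(\ell)\phi(\ell')}.\]
If $\min\{\ell,\ell'\}\leq1$, then $z\leq1-1/e$, so $1-z\geq e^{-2z}$, and $z\leq\phi(\ell)\phi(\ell')$. Otherwise, $1-z\geq e^{-\min\{\ell,\ell'\}}\geq e^{-\sqrt{\ell\ell'}}$. This proves the claim.

Multiplying over all choices of $Q$ and $Q'$, the sets $D$ and $D'$ are non-adjacent with probability at least
\[e^{-2\Phi(D)\Phi(D')}\geq e^{-32\omega^2}\geq p^{-1/2}.\]
Distinct pairs of selected sets involve disjoint collections of pairs of blocks, so these events are independent. Hence, as $p\to\infty$, the members of $\mathcal D$ are pairwise adjacent with probability at most
\[\exp\bigg(-\binom{\lceil p/b^2\rceil}{2}p^{-1/2}\bigg)=\exp\big(-p^{3/2-o(1)}\big).\]
There are at most $(4p+1)^{pb}=\exp(p^{1+o(1)})$ choices for $\mathcal D$. By the union bound, some outcome has no $K_{4p}$ minor.
\end{proof}

Lemma~\ref{Random} with $p=\lfloor t/4\rfloor$, followed by Lemma~\ref{Pods}(c), gives the lower bound for odd diameter in Theorem~\ref{MainClique}. With Corollary~\ref{Close} and Proposition~\ref{CliqueEven}, this completes the proof of that theorem.

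\section{Open Problems}

For odd diameter our results are asymptotic, and two exact questions remain. What is $\lambda(\Sigma)$ for surfaces other than the sphere? What is the exact value of $N(\PP,\Delta,2r+1)$ for large $\Delta$? The proof of Lemma~\ref{Extract} gives a weak error term, and seems unlikely to answer the second question.

Theorem~\ref{MainClique} assumes that $\Delta$ is large in terms of $t$ and $r$. Corollary~\ref{Close} removes this assumption from the upper bound for odd diameter. Does $N(\KK_t,\Delta,2r)=O(t^{2/3}M_r)$ also hold for all $\Delta$?

Finally, a graph of diameter at most $k$ is one whose $k$-th power $G^k$ is complete. It is natural to ask whether our bounds extend from cliques to colourings.

\begin{conj}
For every surface $\Sigma$ and every $r\geq1$, each graph $G\in\GG_\Sigma$ with maximum degree at most $\Delta$ satisfies $\chi(G^{2r})\leq(\frac32+o(1))\Delta^r$.
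\end{conj}

The case $r=1$ is an asymptotic form of Wegner's conjecture, and is known \cite{AEH}.

\end{document}
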